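\documentclass[12pt]{amsart}
\usepackage{amssymb}

\parskip=\medskipamount

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{Defn}{Definition}
\newtheorem{Notation}[Defn]{Notation}
\newtheorem{Remark}{Remark}
\newtheorem{Example}{Example}
\newtheorem*{Question}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\arccot}{arccot}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\renewcommand{\theenumi}{\alph{enumi}}
\allowdisplaybreaks[1]

\title{Large deviations for free convolution powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mu^{\boxplus t}$ be the free convolution powers of an arbitrary probability measure on the real line. We locate the upper $p$-quantile of $\mu^{\boxplus t}$ between two explicit infima, in which one coefficient differs by $20 \sqrt{p}$. The estimate holds for all $\mu$, all $t > 1$ and all $p < 1/400$, and the order $\sqrt{p}$ is optimal. It solves the large deviation problem for sums of unbounded, identically distributed free variables, and yields free versions of the theorems of Nagaev and Cram\'er. We also characterize the free subexponential distributions of Hazra and Maulik. Under finite variance they are exactly the long-tailed ones, while in general neither of the free and classical classes contains the other. The starting point is that coefficient stripping turns $\mu^{\boxplus t}$ into a semicircular evolution.
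\end{abstract}

\maketitle

\section{Introduction}

For a probability measure $\mu$ on $\R$, consider its tail and its free convolution powers,
\[
\bar{\mu}(x) = \mu((x, \infty)), \qquad \mu_t = \mu^{\boxplus t}, \quad t \geq 1.
\]
For integer $t$, $\mu_t$ is the distribution of a sum of $t$ free variables with distribution $\mu$. Suppose that $\mu$ has mean zero and variance one. If its support is compact, then $\bar{\mu}_t$ vanishes to the right of $2 \sqrt{t} + O(1)$ \cite{BV95,Kar07}. Otherwise $\mu_t$ may have mass there, and one would like to know how much. For the usual convolution, this is the subject of the theorems of Cram\'er and Nagaev \cite{Nag79}. For free convolution, Kargin records the question as unanswered in Section~8 of \cite{Kar13}.

Write
\[
G_\mu(z) = \int_\R \frac{d\mu(s)}{z - s}, \qquad E_\mu(z) = z - \frac{1}{G_\mu(z)}.
\]
If $\mu$ has mean $\beta$ and variance $\gamma > 0$, then $E_\mu = \beta + \gamma G_{\mc{J}[\mu]}$, where $\mc{J}$ is the operation of coefficient stripping. Anshelevich \cite{Ans15}, building on work of Belinschi and Nica \cite{BN08}, showed that $\mc{J}$ converts each free convolution semigroup of finite variance into a semicircular evolution. For the powers of a measure which need not be infinitely divisible, the formula reads
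\begin{equation}
\label{Eq:Stripping}
\mc{J}[\mu_t] = \mc{J}[\mu] \boxplus \sigma_{\beta, \gamma}^{\boxplus (t-1)},
\end{equation}
with $\sigma_{\beta, \gamma}$ the semicircular law of mean $\beta$ and variance $\gamma$. The right edge of this evolution is found by minimizing the function $u + (t-1) E_\mu(u)$ \cite{Bia97}. We show that the same minimum, computed for a truncation of $\mu$, locates all the small quantiles of $\mu_t$.

Let $\mu \wedge y$ be the image of $\mu$ under $s \mapsto \min(s, y)$, and put
\begin{equation}
\label{Eq:Lambda}
\Lambda_{t, \lambda}(y) = \inf_{u > y} \bigl( \lambda u + (t - \lambda) E_{\mu \wedge y}(u) \bigr).
\end{equation}
According to our main result (Theorem~\ref{Thm:Main}), if $p < 1/400$ and $y$ is an upper $(p/t)$-quantile of $\mu$, then $\mu_t$ has an upper $p$-quantile $q$ with
\begin{equation}
\label{Eq:Main-intro}
\Lambda_{t, 1 - 20 \sqrt{p}}(y) \leq q \leq \Lambda_{t, 1}(y).
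\end{equation}
Here $\mu$ is any probability measure, with no moment or regularity assumptions, and $t > 1$ is arbitrary. The constant $20$ cannot be replaced by a number smaller than $4$.

Two large deviation theorems follow. Let $\mu$ have mean zero and variance one. For large $t$ and all $x \geq (2 + \eta) \sqrt{t}$,
\[
t \bar{\mu}((1 + \eta) \theta) \leq \bar{\mu}_t(x) \leq t \bar{\mu}((1 - \eta) \theta), \qquad \theta = \frac{x + \sqrt{x^2 - 4t}}{2}.
\]
Thus a large value of a free sum comes from one large summand, however light the tail of $\mu$ is. If $\mu$ has all moments, the relative error $\eta$ can be reduced to any negative power of $\theta$, at the cost of correcting $\theta$ by a series. This series plays the role of the Cram\'er series, and its coefficients are the moments of $\mc{J}[\mu]$. For the normal, exponential and many other laws one obtains exact asymptotics of $\bar{\mu}_t$.

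In the last section $t$ is fixed. Hazra and Maulik \cite{HM13} call a measure on $[0, \infty)$ \emph{free subexponential} if $\bar{\mu}_n \sim n \bar{\mu}$ at infinity for every integer $n$. We prove (Theorem~\ref{Thm:Subexponential}) that it is enough to require this for one real power $t > 1$, and that it holds if and only if
\[
\bar{\mu}(y + h(y)) \sim \bar{\mu}(y),
\]
where $h(y)$ is the value at $y$ of the Voiculescu transform of $\mu \wedge y$. If $\bar{\mu}(y) = O(y^{-2})$, this says that $\mu$ is long-tailed, which is strictly weaker than classical subexponentiality. For each exponent smaller than $2$, there is a classically subexponential law with a tail of that order which is not free subexponential.

We end the introduction with a comparison to earlier work. Hazra and Maulik proved that regularly varying tails are free subexponential. Kitagawa \cite{Kit26} recently extended this to consistently varying tails, using tail comparisons for $t$ in a bounded range. To our knowledge these were the best results available, and neither a description of the class nor large deviation asymptotics for growing $t$ were known. Local limit and Berry--Esseen theorems \cite{Wan10,MS26} have additive errors, and the free Johnson--Schechtman inequalities \cite{SZ12} determine the size of a free sum only up to constant factors. The relation $x = \theta + t/\theta$ is familiar from the theory of outliers \cite{BBCF17}, and from large deviations of the top eigenvalue of Wigner matrices \cite{Aug16}. The upper bound in \eqref{Eq:Main-intro} combines a standard truncation with a known formula for the edge of the support (compare \cite{Leh99,Hua15}). The new part is the lower bound, together with the positive integral formula for $\bar{\mu}_t$ on which it rests.

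\section{Background}

\begin{Notation}
$\mc{P}$ is the set of probability measures on $\R$, and $\mc{P}_{0,1}$ the subset of those with mean zero and variance one. The functions $G_\mu$, $F_\mu = 1/G_\mu$ and $E_\mu(z) = z - F_\mu(z)$ are analytic on the upper half-plane $\C^+$, where $\im E_\mu \leq 0$. If $\mu$ is supported in $(-\infty, y]$, they extend analytically to $(y, \infty)$, and $F_\mu > 0$ there. In particular \eqref{Eq:Lambda} makes sense, and for $0 < \lambda \leq 1 < t$,
\begin{equation}
\label{Eq:Lambda-F}
\Lambda_{t, \lambda}(y) = \inf_{u > y} \bigl( t u - (t - \lambda) F_{\mu \wedge y}(u) \bigr) \leq t y.
\end{equation}
We write $f_1 \sim f_2$ if $f_1/f_2 \rightarrow 1$.
\end{Notation}

\subsection{Convolution powers}

Fix $t > 1$. The measure $\mu_t$ depends weakly continuously on $\mu$, by the continuity theorem for Voiculescu transforms \cite{BV93}. Let $X$ be a bounded self-adjoint element of a tracial von Neumann algebra $\mc{M}$ with distribution $\mu$, and let $P$ be a projection of trace $1/t$ free from $X$. Then $t PXP$ has distribution $\mu_t$ with respect to the normalized trace of $P \mc{M} P$ \cite{NS96}.

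The following results, valid for all $\mu \in \mc{P}$, are due to Belinschi and Bercovici \cite{BB04,BB05}. There is an analytic map $\omega_t : \C^+ \rightarrow \C^+$, extending continuously to $\C^+ \cup \R$, such that $\omega_t(iR)/(iR) \rightarrow 1$ as $R \rightarrow \infty$ and
\begin{equation}
\label{Eq:Subordination}
F_{\mu_t}(z) = F_\mu(\omega_t(z)), \qquad t \omega_t(z) - (t-1) F_{\mu_t}(z) = z.
\end{equation}
The measure $\mu_t$ has no singular continuous part, and its absolutely continuous part is carried by
\[
V_t = \set{x \in \R : \im \omega_t(x) > 0}.
\]
Its atoms are the finitely many points $ts$ with $\mu(\set{s}) > 1 - 1/t$, and they have masses $t \mu(\set{s}) - (t-1)$. Points of $V_t$ are not atoms, since $F_{\mu_t} \neq 0$ there.

\begin{Defn}
If $\mu$ has mean $\beta$ and finite variance $\gamma > 0$, the \emph{stripped measure} $\mc{J}[\mu] \in \mc{P}$ is determined by
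\[
E_\mu = \beta + \gamma G_{\mc{J}[\mu]};
\]
see \cite{Ans15}. If $\mu$ is supported in $(-\infty, y]$, then $E_\mu$ is real and analytic on $(y, \infty)$, so $\mc{J}[\mu]$ is also supported in $(-\infty, y]$. In particular $E_\mu$ decreases on $(y, \infty)$. For a point mass, $E_\mu$ is the constant $\beta$.
\end{Defn}

\begin{Lemma}
\label{Lemma:Stripping}
For $\mu \in \mc{P}$ and $t > 1$,
\begin{equation}
\label{Eq:E}
E_{\mu_t}(z) = t E_\mu \Bigl( z - \frac{t-1}{t} E_{\mu_t}(z) \Bigr).
\end{equation}
If $\mu$ has finite non-zero variance, then \eqref{Eq:Stripping} holds.
\end{Lemma}

\begin{proof}
By \eqref{Eq:Subordination}, $z - \omega_t = (t-1) E_\mu(\omega_t)$, and so $E_{\mu_t} = z - \omega_t + E_\mu(\omega_t) = t E_\mu(\omega_t)$. Together these give \eqref{Eq:E}. In the finite variance case $\mu_t$ has mean $t \beta$ and variance $t \gamma$. So $G = G_{\mc{J}[\mu_t]}$ satisfies $G(z) = G_{\mc{J}[\mu]}(z - (t-1)(\beta + \gamma G(z)))$, the equation which characterizes the right-hand side of \eqref{Eq:Stripping} \cite{Bia97}.
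\end{proof}

\begin{Lemma}
\label{Lemma:Truncation}
Let $\mu \in \mc{P}$, $y \in \R$ and $\nu = \mu \wedge y$. Then for all $x$,
\[
\bar{\nu}_t(x) \leq \bar{\mu}_t(x) \leq \bar{\nu}_t(x) + t \bar{\mu}(y).
\]
\end{Lemma}

\begin{proof}
First let $\mu$ be compactly supported, and take $X$ and $P$ as above. The operator $X - \min(X, y)$ is positive, and its support has trace $\bar{\mu}(y)$. So its compression by $P$ is positive, with support of normalized trace at most $t \bar{\mu}(y)$. Both inequalities follow from the minimax principle. For general $\mu$, move the mass outside $[-N, N]$ to the endpoints and let $N \rightarrow \infty$. This gives the inequalities at the common continuity points of $\bar{\mu}_t$ and $\bar{\nu}_t$, and hence everywhere by right continuity.
\end{proof}

\subsection{A kernel}

For a twice continuously differentiable function $f$, denote the second divided difference by
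\[
f[c, c_0, c_0] = \frac{f(c) - f(c_0) - f'(c_0)(c - c_0)}{(c - c_0)^2} = \int_0^1 (1 - a) f''(c_0 + a (c - c_0)) \,da.
\]

\begin{Lemma}
\label{Lemma:g}
Let $g(c) = (1 + c^2) \arccot c - c$, where $\arccot$ takes values in $(0, \pi)$. Then $g > 0$, $g' < 0$, and $g''$ is positive and decreasing. Moreover,
\begin{enumerate}
\item $g(c) + g(-c) = \pi (1 + c^2)$;
\item $g''(c) \geq \frac{4}{3} (1 + c^2)^{-3/2}$;
\item $g(c) \leq \sqrt{1 + c^2} \abs{g'(c)}$;
\item $\abs{g'(c)} \leq 2/(1 + c^2)$ for $c \geq 0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Part (a) is clear. For $c = \cot \varphi$ with $0 < \varphi < \pi$,
\begin{gather*}
g(c) = \frac{2}{\sin^2 \varphi} \int_0^\varphi \sin^2 a \,da, \qquad g''(c) = 4 \int_0^\varphi \sin^2 a \,da, \\
- g'(c) = 2 (1 - \varphi \cot \varphi) = \frac{2}{\sin \varphi} \int_0^\varphi a \sin a \,da.
\end{gather*}
This gives the signs and the monotonicity. Parts (b), (c) and (d) follow from $\sin^2 a \geq \sin^2 a \cos a$, $\sin a \leq a$ and $\varphi \geq \sin \varphi \cos \varphi$, respectively.
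\end{proof}

\section{Large deviation results}

\begin{Prop}
\label{Prop:Formula}
Let $\mu \in \mc{P}$, $t > 1$, $x \in V_t$ and $\omega = \omega_t(x)$. Define
\[
c(s) = \frac{\re \omega - s}{\im \omega}, \qquad c_0 = c(x/t),
\]
and let $m$ be the image under $s \mapsto c(s)$ of the measure
\[
t \frac{(c(s) - c_0)^2}{1 + c(s)^2} \,d\mu(s).
\]
\begin{enumerate}
\item $m$ is a probability measure.
\item The tail of $\mu_t$ at $x$ is
\[
\bar{\mu}_t(x) = \frac{1}{\pi} \int g[c, c_0, c_0] \,dm(c).
\]
\item If $\mu$ is supported in $(-\infty, y]$, then $c_0 \geq c(y)$. For each $u > y$, with $\kappa = -c(u)$,
\[
x = t u - (t - 1 + L) F_\mu(u), \qquad \text{where} \quad L = \frac{1 + \kappa^2}{c_0 + \kappa} \int \frac{dm(c)}{c + \kappa} > 0.
\]
\end{enumerate}
\end{Prop}

\begin{proof}
By \eqref{Eq:Subordination}, $F_{\mu_t}(x) = F_\mu(\omega) = \frac{t}{t-1} (\omega - x/t)$. Since $\omega - s = (c(s) + i) \im \omega$, this says that
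\[
t \int \frac{d\mu(s)}{c(s) + i} = \frac{t-1}{c_0 + i}.
\]
Taking real and imaginary parts, we get, for every affine function $\ell$,
\begin{equation}
\label{Eq:Affine}
t \int \frac{\ell(c(s))}{1 + c(s)^2} \,d\mu(s) = (t-1) \frac{\ell(c_0)}{1 + c_0^2}.
\end{equation}
Let $f$ be smooth, with $f(c)/(1 + c^2)$ bounded, on an interval containing $c_0$ and the image of the support of $\mu$. Taking for $\ell$ the tangent to $f$ at $c_0$, we obtain
\begin{equation}
\label{Eq:Master}
t \int \frac{f(c(s))}{1 + c(s)^2} \,d\mu(s) - (t-1) \frac{f(c_0)}{1 + c_0^2} = \int f[c, c_0, c_0] \,dm(c).
\end{equation}
Part (a) is the case $f(c) = 1 + c^2$.

For part (b), we use the following form of the familiar relation between subordination and logarithmic potentials (compare \cite{AJ23}). For $z \in \C^+$,
\begin{equation}
\label{Eq:Arg}
\int \arg(z - s) \,d\mu_t(s) = t \int \arg(\omega_t(z) - s) \,d\mu(s) - (t-1) \arg F_{\mu_t}(z).
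\end{equation}
Indeed, the two sides are the imaginary parts of analytic functions whose derivatives are $G_{\mu_t}$ and
\[
t G_\mu(\omega_t) \omega_t' - (t-1) \frac{F_{\mu_t}'}{F_{\mu_t}} = \frac{t \omega_t' - (t-1) F_{\mu_t}'}{F_{\mu_t}} = G_{\mu_t},
\]
and both sides tend to $\pi/2$ as $z \rightarrow i \infty$. Let $z$ descend vertically to $x$. The left-hand side of \eqref{Eq:Arg} tends to $\pi \bar{\mu}_t(x)$. The right-hand side tends to the left-hand side of \eqref{Eq:Master} for $f(c) = (1 + c^2) \arccot c$. This $f$ differs from $g$ by an affine function, and (b) follows.

For part (c), note that $c(s) \geq c(y)$ on the support of $\mu$. So \eqref{Eq:Affine} with $\ell(c) = c - c_0$ shows that $c_0 \geq c(y) > -\kappa$. Now apply \eqref{Eq:Master} to
\[
f(c) = \frac{1 + c^2}{c + \kappa} = c - \kappa + \frac{1 + \kappa^2}{c + \kappa}, \qquad f[c, c_0, c_0] = \frac{1 + \kappa^2}{(c + \kappa)(c_0 + \kappa)^2},
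\]
and multiply by $c_0 + \kappa$. Since $(c_0 + \kappa)/(c(s) + \kappa) = (u - x/t)/(u - s)$, the result is $(tu - x) G_\mu(u) - (t-1) = L$.
\end{proof}

\begin{Remark}
For $\mu$ of finite non-zero variance $\gamma$, the condition $x \in V_t$ implies that
\[
(t-1) \gamma \frac{d\mc{J}[\mu](s)}{\abs{\omega - s}^2}
\]
is a probability measure. This is Biane's equation \cite{Bia97} for the evolution \eqref{Eq:Stripping}. The measure $m$ is its counterpart before stripping, and exists without moment assumptions. The semicircular law is still visible in part (b), since $g''(\cot \varphi) = 2 \pi \sigma_{0,1}([2 \cos \varphi, 2])$. Thus $\bar{\mu}_t(x)$ is an average of semicircular tails. Unlike \eqref{Eq:Arg}, this formula involves no cancellation.
\end{Remark}

\begin{Thm}
\label{Thm:Main}
Let $\mu \in \mc{P}$, $t > 1$ and $y \in \R$.
\begin{enumerate}
\item If $x \geq \Lambda_{t,1}(y)$, then $\bar{\mu}_t(x) \leq t \bar{\mu}(y)$.
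\item Let $0 < p < 1/400$ satisfy $p \leq t \mu([y, \infty))$, and put $\lambda = 1 - 20 \sqrt{p}$. If $x < \Lambda_{t, \lambda}(y)$, then $\bar{\mu}_t(x) \geq p$.
\end{enumerate}
\end{Thm}

\begin{proof}
Let $\nu = \mu \wedge y$. Throughout the proof, $V_t$ and Proposition~\ref{Prop:Formula} refer to $\nu$.

For part (a), fix $u > y$ and put $H = tu - (t-1) F_\nu(u)$. By Proposition~\ref{Prop:Formula}(c), every point of $V_t$ is smaller than $H$. If $ts$ is an atom of $\nu_t$, then $G_\nu(u) > (1 - 1/t)/(u - s)$, so $ts < H$ as well. Hence $\nu_t([H, \infty)) = 0$. Since $u$ was arbitrary, $\bar{\nu}_t(\Lambda_{t,1}(y)) = 0$, and (a) follows from Lemma~\ref{Lemma:Truncation}.

For part (b), we first prove that
\begin{equation}
\label{Eq:Claim}
x \in V_t, \quad \bar{\nu}_t(x) \leq p \qquad \Longrightarrow \qquad x \geq \Lambda_{t, \lambda}(y).
\end{equation}
By Proposition~\ref{Prop:Formula}(c) and \eqref{Eq:Lambda-F}, it suffices to find $u > y$ for which $L \leq 20 \sqrt{p}$. We take $u = y + \abs{\omega - y}$. Denote
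\[
\xi = -c(y), \qquad r = \sqrt{1 + \xi^2}, \qquad D = c_0 + \xi \geq 0.
\]
Then
\[
\kappa = \xi + r \leq 2r, \qquad 1 + \kappa^2 = 2 r \kappa, \qquad c_0 + \kappa = D + r.
\]
The measure $m$ is supported in $[-\xi, \infty)$. On this half-line $c + \kappa \geq r$, and also $c + \kappa \geq \sqrt{1 + c^2}$ by the triangle inequality.

Since $t \nu(\set{y}) \geq p$, we can write
\[
m = \frac{p D^2}{r^2} \delta_{-\xi} + m', \qquad m' \geq 0.
\]
As $m$ is a probability measure, $D \sqrt{p} \leq r$. So the contribution of the first term to $L$ is
\[
\frac{2 \kappa}{D + r} \cdot \frac{p D^2}{r^2} \leq \frac{4 p D}{r} \leq 4 \sqrt{p}.
\]
The contribution of the second term is
\[
L' = \frac{2 r \kappa}{D + r} I, \qquad \text{where} \quad I = \int \frac{dm'(c)}{c + \kappa} \leq \frac{1}{r},
\]
and it remains to show that $L' \leq 16 \sqrt{p}$.

By Lemma~\ref{Lemma:g}(a),
\[
0 \leq D^2 g[-\xi, c_0, c_0] = \pi r^2 - B, \qquad \text{where} \quad B = g(\xi) + g(c_0) + D \abs{g'(c_0)}.
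\]
So Proposition~\ref{Prop:Formula}(b) and the assumption $\bar{\nu}_t(x) \leq p$ give
\begin{equation}
\label{Eq:Budget}
\int g[c, c_0, c_0] \,dm'(c) \leq \pi p - \frac{p}{r^2} (\pi r^2 - B) = \frac{p B}{r^2}.
\end{equation}

\emph{Case 1: $c_0 \geq \xi$.} On $[-\xi, \infty)$, Lemma~\ref{Lemma:g}(b) gives $g''(c) \geq \frac{4}{3} (c + \kappa)^{-3}$, which is the second derivative of $\frac{2}{3} (c + \kappa)^{-1}$. Hence
\[
g[c, c_0, c_0] \geq \frac{2}{3 (c + \kappa) (D + r)^2},
\]
and \eqref{Eq:Budget} implies that $I \leq \frac{3}{2} (D + r)^2 p B/r^2$. Multiplying this by the bound $I \leq 1/r$, we get
\[
(L')^2 \leq \frac{6 \kappa^2 B}{r} p.
\]
If $\xi \leq 0$, then $\kappa = 1/(r + \abs{\xi}) \leq 1/r$ and $B \leq \pi r^2$, so $(L')^2 \leq 6 \pi p$. If $\xi > 0$, write $D = (c_0 - \xi) + 2 \xi$. By convexity,
\[
g(c_0) + (c_0 - \xi) \abs{g'(c_0)} \leq g(\xi), \qquad \abs{g'(c_0)} \leq \abs{g'(\xi)}.
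\]
Therefore, using Lemma~\ref{Lemma:g}(c,d),
\[
B \leq 2 g(\xi) + 2 \xi \abs{g'(\xi)} \leq 4 r \abs{g'(\xi)} \leq \frac{8}{r},
\]
and $(L')^2 \leq 192 p$. Either way, $L' \leq 16 \sqrt{p}$.

\emph{Case 2: $-\xi \leq c_0 < \xi$.} By Lemma~\ref{Lemma:g}(c), $g(\xi) \leq g(c_0) \leq r \abs{g'(c_0)}$. Also $D \leq 2r$, so $B \leq 4 r \abs{g'(c_0)}$. Given $c \geq -\xi$, put $d = 2 (c + \kappa)$. Then $d \geq 2r$ and $c_0 + d \geq c$. Since $g''$ is decreasing and $g > 0$,
\[
g[c, c_0, c_0] \geq g[c_0 + d, c_0, c_0] \geq \frac{d \abs{g'(c_0)} - g(c_0)}{d^2} \geq \frac{\abs{g'(c_0)}}{2d} = \frac{\abs{g'(c_0)}}{4 (c + \kappa)}.
\]
Now \eqref{Eq:Budget} gives $r I \leq 16 p$. Together with $r I \leq 1$, this yields $r I \leq 4 \sqrt{p}$, and so $L' \leq 4 r I \leq 16 \sqrt{p}$. The proof of \eqref{Eq:Claim} is complete.

Finally, let $q = \sup \set{x : \bar{\nu}_t(x) \geq p}$. By Lemma~\ref{Lemma:Truncation}, it is enough to show that $q \geq \Lambda_{t, \lambda}(y)$. Suppose not. By \eqref{Eq:Claim}, $V_t$ does not meet $(q, \Lambda_{t, \lambda}(y))$, so $\nu_t$ has no mass in some interval $(q, q + \delta)$. Consequently
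\[
\bar{\nu}_t(q) < p \leq \nu_t([q, \infty)).
\]
Thus $q = ts$ is an atom, of mass $t \nu(\set{s}) - (t-1)$. Part (a) and \eqref{Eq:Lambda-F}, applied to $\nu$ and to its reflection, give
\begin{equation}
\label{Eq:Rank}
\bar{\nu}_t(ts) \leq t \bar{\nu}(s), \qquad \nu_t((-\infty, ts)) \leq t \nu((-\infty, s)).
\end{equation}
The two right-hand sides and the mass of the atom add up to one, so both inequalities are equalities. Hence $t \bar{\nu}(s) < p \leq t \nu(\set{y})$, which forces $s = y$. But then $q = ty \geq \Lambda_{t, \lambda}(y)$ by \eqref{Eq:Lambda-F}, a contradiction.
\end{proof}

If $\bar{\mu}(y) \leq p/t \leq \mu([y, \infty))$, both parts of the theorem apply, and we obtain \eqref{Eq:Main-intro}.

\begin{Example}
Let $\mu = (1 - \eps) \delta_0 + \eps \delta_1$, $y = 1$ and $\eps = p/t$. Then $\mc{J}[\mu] = \delta_{1 - \eps}$ and
\[
E_\mu(u) = \eps + \frac{\eps (1 - \eps)}{u - 1 + \eps}.
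\]
For large $t$, $\mu_t$ has an atom of mass $1 - p$ at zero, and the remaining mass $p$ is spread over the interval with endpoints $\bigl( \sqrt{1 - \eps} \pm \sqrt{(t-1) \eps} \bigr)^2$. As $t \rightarrow \infty$, the left endpoint tends to $(1 - \sqrt{p})^2$, while $\Lambda_{t, \lambda}(1) \rightarrow (\sqrt{\lambda} + \sqrt{p})^2$. So part (b) can only hold with $\lambda \leq (1 - 2 \sqrt{p})^2$. In particular the order $\sqrt{p}$ is optimal, and $20$ cannot be replaced by a constant smaller than $4$.
\end{Example}

\begin{Question}
Does part (b) hold with $\lambda = (1 - 2 \sqrt{p})^2$? Is there a version of the theorem for summands which are not identically distributed?
\end{Question}

The next result is the free counterpart of Nagaev's theorem. It needs no assumption on the shape of the tail.

\begin{Cor}
\label{Cor:Nagaev}
Let $\mu \in \mc{P}_{0,1}$ and $0 < \eta < 1$. For all sufficiently large $t$ and all $x \geq (2 + \eta) \sqrt{t}$,
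\[
t \bar{\mu}((1 + \eta) \theta) \leq \bar{\mu}_t(x) \leq t \bar{\mu}((1 - \eta) \theta), \qquad \text{where} \quad \theta = \frac{x + \sqrt{x^2 - 4t}}{2}.
\]
\end{Cor}

\begin{proof}
Write $E_{\mu \wedge y} = \beta_y + \gamma_y G_{\rho_y}$, with $\rho_y = \mc{J}[\mu \wedge y]$. As $y \rightarrow \infty$, finiteness of the variance gives $y \beta_y \rightarrow 0$, $\gamma_y \rightarrow 1$ and $y^2 \bar{\mu}(y) \rightarrow 0$. Also $G_{\rho_y} \rightarrow G_{\mc{J}[\mu]}$ on $\C^+$, so $\rho_y \rightarrow \mc{J}[\mu]$ weakly. Since $\rho_y$ is supported in $(-\infty, y]$, tightness implies that
\[
\inf_{u > y} u G_{\rho_y}(u) \geq 1 - o(1), \qquad a y G_{\rho_y}(ay) \rightarrow 1 \quad \text{for each } a > 1.
\]
Let $t \rightarrow \infty$ and $y \geq \sqrt{t}$, so that $\lambda = 1 - 20 \sqrt{t \bar{\mu}(y)} \rightarrow 1$ and $t \beta_y = o(t/y)$, uniformly in $y$. Taking $u = ay$ in \eqref{Eq:Lambda}, with $a$ close to $1$, gives the first of the uniform estimates
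\[
\Lambda_{t,1}(y) \leq (1 + o(1)) \Bigl( y + \frac{t}{y} \Bigr), \qquad \Lambda_{t, \lambda}(y) \geq (1 - o(1)) \Bigl( y + \frac{t}{y} \Bigr).
\]
The second holds because $u + t/u$ increases on $[\sqrt{t}, \infty)$.

Now $x = \theta + t/\theta \leq 2 \theta$. There is a $\delta \in (0, \eta]$, depending only on $\eta$, such that $y_\pm = (1 \pm \delta) \theta \geq \sqrt{t}$. Then
\[
y_- + \frac{t}{y_-} \leq x - \delta^2 \theta, \qquad y_+ + \frac{t}{y_+} \geq x + \frac{\delta^2}{2} \theta.
\]
So for large $t$, Theorem~\ref{Thm:Main}(a) applies at $y_-$. Theorem~\ref{Thm:Main}(b) applies at $y_+$ with $p = t \bar{\mu}(y_+)$, unless this number is zero, in which case the lower bound is trivial.
\end{proof}

\begin{Example}
Let $\mu \in \mc{P}_{0,1}$ and $t \rightarrow \infty$. If $\bar{\mu}$ is regularly varying, then $\bar{\mu}_t(x) \sim t \bar{\mu}(\theta)$ uniformly in $x \geq (2 + \eta) \sqrt{t}$. For $x \leq (2 - \eta) \sqrt{t}$ the tail is given by the central limit theorem, so only a neighborhood of the semicircular edge separates the two regimes.

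If instead $-\log \bar{\mu}(y) \sim b y^k$ with $b, k > 0$, then $-\log \bar{\mu}_t(x) \sim b \theta^k$ uniformly in $x \geq (2 + \eta) \sqrt{t}$. In particular, $t^{-k} \log \bar{\mu}_t(at) \rightarrow -b a^k$ for every $a > 0$. For the usual convolution, a single summand determines the rate in this way only when $k < 1$.
\end{Example}

For light tails, exact asymptotics require a more precise value of $\theta$.

\begin{Cor}
\label{Cor:Cramer}
Let $\mu \in \mc{P}_{0,1}$ have finite moments of all orders, and let $b_0 = 1, b_1, b_2, \ldots$ be the moments of $\mc{J}[\mu]$. Fix an integer $N \geq 1$ and $0 < \eta < 1$, and put
\[
P_t(y) = y + (t-1) \sum_{k=0}^{N+1} \frac{b_k}{y^{k+1}}.
\]
For all sufficiently large $y$ and all $1 < t \leq (1 - \eta) y^2$,
\[
t \bar{\mu}(y + y^{-N}) \leq \bar{\mu}_t(P_t(y)) \leq t \bar{\mu}(y - y^{-N}).
\]
\end{Cor}

\begin{proof}
Let $\nu = \mu \wedge y$, $u_0 = y + y^{-N-1}$ and $n = N + 4$. For $u \geq u_0$,
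\[
u G_\nu(u) = \sum_{k=0}^{n-1} u^{-k} \int s^k \,d\nu(s) + u^{1-n} \int \frac{s^n}{u - s} \,d\nu(s).
\]
The last integral is $O(1/u)$. Indeed, $u - s \geq u/2$ for $s \leq y/2$, and $u - s \geq u y^{-N-2}/2$ for $y/2 < s \leq y$, while $\bar{\mu}(y/2)$ decays faster than any power of $y$. The differences between the moments of $\nu$ and of $\mu$ also decay faster than any power. Taking reciprocals, we obtain
\[
E_\nu(u) = \sum_{k=0}^{N+1} \frac{b_k}{u^{k+1}} + O(y^{-N-3}), \qquad u \geq u_0.
\]
Put $\lambda = 1 - 20 \sqrt{t \bar{\mu}(y)}$. Since $t \leq y^2$, the difference $1 - \lambda$ decays faster than any power of $y$, and
\[
\lambda u + (t - \lambda) E_\nu(u) = P_t(u) - (1 - \lambda) u + O(y^{-N-1}), \qquad u \geq u_0.
\]
The same holds with $1$ in place of $\lambda$. For large $y$ we have $\eta/2 \leq P_t' \leq 1$ on $[y - 1, \infty)$, so $P_t(u) - (1 - \lambda) u$ is increasing there. For $y < u < u_0$, the expression $\lambda u + (t - \lambda) E_\nu(u)$ is at least its value at $u_0$ minus $y^{-N-1}$, because $E_\nu$ decreases. Therefore
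\[
\Lambda_{t,1}(y) \leq P_t(y) + O(y^{-N-1}), \qquad \Lambda_{t, \lambda}(y) \geq P_t(y) - O(y^{-N-1}),
\]
uniformly in $t$. Use these estimates, with $\eta/2$ in place of $\eta$, at the points $y \mp y^{-N}$. The values of $P_t$ at these points differ from $P_t(y)$ by at least $\eta y^{-N}/2$, so the result follows from Theorem~\ref{Thm:Main}.
\end{proof}

\begin{Example}
For the standard normal law, $(b_0, b_1, b_2, b_3) = (1, 0, 2, 0)$ and $\bar{\mu}(y \pm y^{-2}) \sim \bar{\mu}(y)$. Hence, as $y \rightarrow \infty$,
\[
\bar{\mu}_t \Bigl( y + \frac{t-1}{y} + \frac{2(t-1)}{y^3} \Bigr) \sim \frac{t}{y \sqrt{2 \pi}} e^{-y^2/2}
\]
uniformly in $1 < t \leq (1 - \eta) y^2$. For fixed $t$ this gives $\bar{\mu}_t(x) \sim t e^{t-1} \bar{\mu}(x)$. For the centered exponential law $\bar{\mu}(y) = e^{-y-1}$, $y \geq -1$, and each $a > 0$, one gets $\bar{\mu}_t(at) \sim t e^{1/a} \bar{\mu}(at)$ as $t \rightarrow \infty$.
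\end{Example}

\section{Background II}

\subsection{Classes of tails}

From now on, $\mu$ is a probability measure on $[0, \infty)$ with unbounded support. It is \emph{long-tailed} if $\bar{\mu}(y + 1) \sim \bar{\mu}(y)$, and \emph{subexponential} if $\overline{\mu \ast \mu} \sim 2 \bar{\mu}$. Every subexponential measure is long-tailed \cite{Chi64}. A long-tailed measure with $\bar{\mu}(y/2) = O(\bar{\mu}(y))$ is subexponential \cite{Gol78}. Following \cite{HM13}, $\mu$ is \emph{free subexponential} if $\bar{\mu}_n \sim n \bar{\mu}$ for all integers $n \geq 2$.

\subsection{The scale function}

\begin{Defn}
For $y > 0$, let $h(y)$ be the unique positive solution $h$ of
\begin{equation}
\label{Eq:h}
\int \frac{y}{y + h - \min(s, y)} \,d\mu(s) = 1.
\end{equation}
The integral is jointly continuous in $(y, h)$ and strictly decreasing in $h$. It tends to infinity as $h \rightarrow 0$, and is at most $1$ for $h = y$. So $h(y)$ is well defined, continuous, and at most $y$. Equation~\eqref{Eq:h} says that
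\[
F_{\mu \wedge y}(y + h(y)) = y, \qquad \text{or equivalently} \qquad E_{\mu \wedge y}(y + h(y)) = h(y).
\]
Thus $h(y)$ is the Voiculescu transform of $\mu \wedge y$ at the point $y$.
\end{Defn}

\begin{Lemma}
\label{Lemma:h}
The function $h$ has the following properties.
\begin{enumerate}
\item $h(y) \geq y \sqrt{\bar{\mu}(y)}$, and $h(y) = o(y)$ as $y \rightarrow \infty$.
\item If $y \leq y' \leq y + K h(y)$, then $h(y') \geq h(y)/(K+1)$.
\item If $\bar{\mu}(y + K h(y)) \sim \bar{\mu}(y)$ for some $K > 0$, then this holds for all $K > 0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $h = h(y)$ and $\eps = \bar{\mu}(y)$. By \eqref{Eq:h},
\[
\frac{(1 - \eps) y}{y + h} + \frac{\eps y}{h} \leq 1,
\]
which simplifies to $\eps y^2 \leq h^2$. If $h$ is replaced by $\delta y$ for a fixed $\delta > 0$, the integral in \eqref{Eq:h} tends to $1/(1 + \delta) < 1$. This proves (a).

For (b), write $E_{\mu \wedge y} = \beta + \gamma G_\rho$, with $\beta, \gamma \geq 0$ and the stripped measure $\rho$ supported in $(-\infty, y]$. It follows that $E_{\mu \wedge y}(y + \delta)$ is non-increasing in $\delta > 0$, while $\delta E_{\mu \wedge y}(y + \delta)$ is non-decreasing. Also $E_{\mu \wedge y'} \geq E_{\mu \wedge y}$ on $(y', \infty)$, since the Cauchy transforms are ordered in this way. So if $h' = h(y') \leq h$, then
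\[
h' = E_{\mu \wedge y'}(y' + h') \geq E_{\mu \wedge y}(y + (K+1) h) \geq \frac{h}{K+1}.
\]

For (c), assume the relation for $K_0$. Starting at $y$, iterate the map $s \mapsto s + K_0 h(s)$. By (b), the iterates pass $y + K h(y)$ after a number of steps bounded in terms of $K$ and $K_0$. Each step multiplies the tail by $1 + o(1)$.
\end{proof}

\section{Subexponentiality results}

\begin{Thm}
\label{Thm:Subexponential}
Let $\mu$ be a probability measure on $[0, \infty)$ with unbounded support. The following are equivalent.
\begin{enumerate}
\item $\bar{\mu}_t \sim t \bar{\mu}$ for every real $t > 1$.
\item $\mu$ is free subexponential.
\item $\bar{\mu}_t \sim t \bar{\mu}$ for some real $t > 1$.
\item $\bar{\mu}(y + h(y)) \sim \bar{\mu}(y)$.
\end{enumerate}
\end{Thm}

\begin{proof}
Clearly (a) implies (b), and (b) implies (c).

Assume (d), and fix $t > 1$. Taking $u = y + h(y)$ in \eqref{Eq:Lambda} gives $\Lambda_{t,1}(y) \leq y + t h(y)$. For each $x > 0$ there is a $y \geq x/(1 + t)$ with $y + t h(y) = x$. By Theorem~\ref{Thm:Main}(a) and Lemma~\ref{Lemma:h}(c),
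\[
\bar{\mu}_t(x) \leq t \bar{\mu}(y) \sim t \bar{\mu}(x).
\]
For the lower bound, let $y = x + 40 \sqrt{t} \, h(x)$, $p = t \bar{\mu}(y)$ and $\lambda = 1 - 20 \sqrt{p}$. By Lemma~\ref{Lemma:h}(a), for large $x$ we have $y < 2x$, and so
\[
(1 - \lambda) y < 40 x \sqrt{t \bar{\mu}(x)} \leq y - x.
\]
Since $E_{\mu \wedge y} \geq 0$ on $(y, \infty)$, it follows that $\Lambda_{t, \lambda}(y) \geq \lambda y > x$. By Theorem~\ref{Thm:Main}(b), $\bar{\mu}_t(x) \geq t \bar{\mu}(y) \sim t \bar{\mu}(x)$. Thus (a) holds.

Now assume (c), and put $k = \frac{1}{2} \min(\frac{1}{2}, t - 1)$. By Lemma~\ref{Lemma:h}(c), it suffices to show that every sequence $y_j \rightarrow \infty$ has a subsequence along which $\bar{\mu}(y_j + k h(y_j)) \sim \bar{\mu}(y_j)$. We drop the index $j$, and write
\[
h = h(y), \qquad \eps = \bar{\mu}(y), \qquad w = y \sqrt{\eps}.
\]
Passing to a subsequence, we may assume that $h/w$ either tends to infinity or is bounded.

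\emph{Case 1: $h/w \rightarrow \infty$.} Let $p = t \eps$ and $\lambda = 1 - 20 \sqrt{p}$, so that eventually $\lambda \geq 1/2$. For each $u > y$, either $u - y \geq h$ or $E_{\mu \wedge y}(u) \geq h$. Therefore, eventually,
\[
\Lambda_{t, \lambda}(y) \geq \lambda y + 2 k h = y - 20 \sqrt{t} \, w + 2 k h > y + k h.
\]
By Theorem~\ref{Thm:Main}(b), $\bar{\mu}_t(y + k h) \geq t \bar{\mu}(y)$. Combined with (c), this gives $\bar{\mu}(y + kh) \sim \bar{\mu}(y)$.

\emph{Case 2: $h \leq K w$.} We magnify a window of width $w$ around $y$. In the limit, \eqref{Eq:E} becomes the equation of a semicircular evolution, and (c) forces this evolution to be stationary.

By the second inequality in \eqref{Eq:Rank}, which is valid for every measure and every $s$, $\mu_t$ is supported in $[0, \infty)$. For $\chi = \mu$ or $\chi = \mu_t$, let $\alpha_j[\chi]$ be the image of the measure $\frac{s}{y \eps} \,d\chi(s)$ under $s \mapsto (s - y)/w$, and put
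\[
\Gamma_j[\chi](\zeta) = \int \frac{d\alpha_j[\chi](a)}{\zeta - a}, \qquad \zeta \in \C^+.
\]
For $z = y + w \zeta$ we have $z G_\chi(z) = 1 + \sqrt{\eps} \, \Gamma_j[\chi](\zeta)$, and so
\begin{equation}
\label{Eq:Rescaled}
\frac{E_\chi(y + w \zeta)}{w} = \frac{1 + \sqrt{\eps} \, \zeta}{1 + \sqrt{\eps} \, \Gamma_j[\chi](\zeta)} \, \Gamma_j[\chi](\zeta).
\end{equation}
As soon as $K w \leq y$,
\begin{equation}
\label{Eq:Bound}
\int \frac{d\alpha_j[\chi](a)}{K + \abs{a}} = \frac{1}{\sqrt{\eps}} \int \frac{s \,d\chi(s)}{K w + \abs{s - y}} \leq \frac{1}{\sqrt{\eps}} \int \frac{\min(s, y)}{K w + y - \min(s, y)} \,d\chi(s).
\end{equation}
Let $\chi = \mu$. Replacing $Kw$ by $h$ can only increase the last integral, and by \eqref{Eq:h} turns it into $h/y$. So \eqref{Eq:Bound} is at most $K$. The expression \eqref{Eq:Bound} is also bounded for $\chi = \mu_t$, because the last integrand is non-decreasing and vanishes at zero, and $\bar{\mu}_t/\bar{\mu}$ is bounded on $[0, \infty)$.

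Pass to a subsequence along which both sequences of measures $\frac{d\alpha_j[\chi](a)}{K + \abs{a}}$ converge weakly on $[-\infty, \infty]$. Let $\alpha$ be the vague limit of $\alpha_j[\mu]$ on $\R$; it satisfies $\int \frac{d\alpha(a)}{K + \abs{a}} < \infty$. By \eqref{Eq:Bound}, $\bar{\mu}(y + wa)/\eps$ is bounded for each fixed $a \in \R$. Since $s/y \rightarrow 1$ in bounded windows, (c) implies that $\alpha_j[\mu_t] \rightarrow t \alpha$ vaguely. The function $a \mapsto (K + \abs{a})/(\zeta - a)$ has real limits at $\pm \infty$. So by \eqref{Eq:Rescaled}, there are $b, b' \in \R$ such that, locally uniformly on $\C^+$,
\[
\frac{E_\mu(y + w \zeta)}{w} \rightarrow \Gamma(\zeta) := b + \int \frac{d\alpha(a)}{\zeta - a}, \qquad \frac{E_{\mu_t}(y + w \zeta)}{t w} \rightarrow \Gamma(\zeta) + b'.
\]
Taking the limit in \eqref{Eq:E}, we obtain
\[
\Gamma(\zeta) + b' = \Gamma \bigl( \zeta - (t-1)(\Gamma(\zeta) + b') \bigr).
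\]
By dominated convergence, $\Gamma(\zeta) \rightarrow b$ as $\zeta \rightarrow \infty$ non-tangentially. Letting $\zeta \rightarrow i \infty$ shows that $b' = 0$. Then by induction,
\[
\Gamma(\zeta) = \Gamma \bigl( \zeta - n (t-1) \Gamma(\zeta) \bigr), \qquad n = 1, 2, \ldots.
\]
If $\im \Gamma(\zeta) < 0$, the arguments on the right tend to infinity non-tangentially, and so $\Gamma(\zeta) = b \in \R$, a contradiction. Hence $\alpha = 0$. In particular $\mu([y, y + K w]) = o(\eps)$. Since $k h \leq K w$, we conclude that $\bar{\mu}(y + k h) \sim \bar{\mu}(y)$.
\end{proof}

\begin{Remark}
Since $h(y) = o(y)$, condition (d) holds whenever
\[
\lim_{\delta \downarrow 0} \liminf_{y \rightarrow \infty} \frac{\bar{\mu}((1 + \delta) y)}{\bar{\mu}(y)} = 1.
\]
This recovers the results of \cite{HM13} and \cite{Kit26} on regularly and consistently varying tails.
\end{Remark}

\begin{Cor}
\label{Cor:Long}
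Suppose that $\bar{\mu}(y) = O(y^{-2})$, as is the case if $\mu$ has finite variance. Then $\mu$ is free subexponential if and only if it is long-tailed.
\end{Cor}

\begin{proof}
For $y \geq 1$, $h(y) = E_{\mu \wedge y}(y + h(y))$ is at least the mean of $\mu \wedge 1$, which is positive. If $h = h(y) \geq 1$, then \eqref{Eq:h} gives
\[
h = y \int \frac{\min(s, y)}{y + h - \min(s, y)} \,d\mu(s) \leq 2 \int s \,d\mu(s) + y^2 \bar{\mu}(y/2),
\]
which is bounded. So $h$ is bounded above and below by positive constants. By Lemma~\ref{Lemma:h}(c), condition (d) is then equivalent to $\bar{\mu}(y + 1) \sim \bar{\mu}(y)$.
\end{proof}

The last two examples show that neither of the free and classical classes contains the other, and that the exponent in Corollary~\ref{Cor:Long} is sharp.

\begin{Example}
This construction follows Pitman \cite{Pit80}. Let $0 = x_1 < x_2 < \cdots$, and define $\mu$ by $\bar{\mu}(0) = 1$ and $\bar{\mu}(s) = C_n e^{-s/n}$ on $[x_n, x_{n+1}]$, with constants $C_n$ which make $\bar{\mu}$ continuous. The constant $C_n$ depends only on $x_1, \ldots, x_n$. So we can choose $x_{n+1} \geq (n+1)^2$ so large that $C_n (x_{n+1} - 2 x_n) \geq n^2$.

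Then $\mu$ is long-tailed, and $\bar{\mu}(s) \leq e^{-\sqrt{s}}$ for $s \geq 1$. By Corollary~\ref{Cor:Long}, it is free subexponential. It is not subexponential, since for $x = x_{n+1}$,
\[
\overline{\mu \ast \mu}(x) \geq \int_{x_n}^{x - x_n} \bar{\mu}(x - s) \,d\mu(s) = \frac{C_n (x - 2 x_n)}{n} \bar{\mu}(x) \geq n \bar{\mu}(x).
\]
\end{Example}

\begin{Example}
Fix $0 < a < 2$. Let $\bar{\mu} = 1$ on $[0, 2]$. For $n \geq 1$, let $\bar{\mu} = 2^{-an}$ on $[2^n + n, 2^{n+1}]$, and let $\bar{\mu}$ be affine on $[2^n, 2^n + n]$. Then $\bar{\mu}(y)$ is comparable to $y^{-a}$ and $\mu$ is long-tailed, so $\mu$ is subexponential. By Lemma~\ref{Lemma:h}(a), $h(2^n) \geq 2^{n (1 - a/2)} \geq n$ for large $n$. Therefore
\[
\bar{\mu}(2^n + h(2^n)) \leq 2^{-a} \bar{\mu}(2^n),
\]
and $\mu$ is not free subexponential.
\end{Example}

\end{document}
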